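\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\def\Eff{\operatorname{Eff}}
\def\Nef{\operatorname{Nef}}
\def\Aut{\operatorname{Aut}}
\def\Pic{\operatorname{Pic}}
\def\Supp{\operatorname{Supp}}
\def\mult{\operatorname{mult}}
\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\ff{{\mathbb F}}
\def\Osh{{\mathcal O}}

\begin{document}

\title{Cox rings of rational surfaces and the anti-plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complex rational surface whose anti-plurigenera are not all equal has finitely generated Cox ring exactly when it has finitely many $(-1)$-curves. The statement fails for each of the two possible constant sequences of anti-plurigenera. We also characterize the rational surfaces with $\kappa(-K_X)\geq 0$ whose effective cone is rational polyhedral.
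\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective rational surface over $\cc$. If its Cox ring
\[
R(X)=\bigoplus_{D\in\Pic(X)}H^0(X,\Osh_X(D))
\]
is finitely generated, then the effective cone $\Eff(X)$ is rational polyhedral, and so $X$ has finitely many $(-1)$-curves. We are concerned with reversing these two implications.

When $\kappa(-K_X)=2$ all three properties hold, by a theorem of Testa, V\'arilly-Alvarado and Velasco~\cite{tvv}. When $\kappa(-K_X)=1$ they are equivalent: this is the main theorem of Artebani and Laface~\cite[Thm.~4.2]{al}. For $\kappa(-K_X)=0$ the known criteria require more than the $(-1)$-curves. The cone is rational polyhedral if and only if both the $(-1)$-curves and the $(-2)$-curves are finite in number (\cite[Cor.~2.2]{al}; see Lahyane and Harbourne~\cite{lh} for the effective monoid of anticanonical surfaces). Laface and Testa~\cite{lt} determined when every nef divisor is semiample, and Totaro~\cite[Cor.~5.1]{to} gave a criterion in terms of automorphisms for klt Calabi--Yau pairs.

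The difficulty lies in the $(-2)$-curves. If $\kappa(-K_X)\geq1$ there are only finitely many of them, while for $\kappa(-K_X)=0$ there can be infinitely many. We show that, if $|-K_X|$ is empty, they can accumulate only where $(-1)$-curves do. The outcome is best stated in terms of the \emph{anti-plurigenera} $h^0(-mK_X)$, $m\geq1$.

\begin{introthm}
Let $X$ be a smooth rational surface whose anti-plurigenera are not all equal. The following conditions are equivalent:
\begin{enumerate}
\item $\Eff(X)$ is a rational polyhedral cone;
\item $R(X)$ is a finitely generated algebra;
\item the number of $(-1)$-curves of $X$ is finite.
\end{enumerate}
\end{introthm}

Besides the surfaces with $\kappa(-K_X)\geq1$, this covers every surface with $\kappa(-K_X)=0$ and $|-K_X|=\emptyset$, however singular its anti-pluricanonical divisor is. In particular it applies to all Coble surfaces in the sense of~\cite{dz}, and to all smooth rational surfaces underlying a klt Calabi--Yau pair. Only two sequences of anti-plurigenera are excluded, namely $0,0,0,\dots$ and $1,1,1,\dots$, and the theorem is false for each of them. Thus no weaker condition on the anti-plurigenera is sufficient.

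For the effective cone we obtain a criterion on the whole range $\kappa(-K_X)\geq0$, including the sequence $1,1,1,\dots$. Let $\Aut^*(X)$ be the image of $\Aut(X)$ in ${\rm GL}(\Pic(X))$.

\begin{introthm}
Let $X$ be a smooth rational surface with $\kappa(-K_X)\geq0$. The following conditions are equivalent:
\begin{enumerate}
\item $\Eff(X)$ is a rational polyhedral cone;
\item $X$ has finitely many $\pp^1$-fibrations;
\item $X$ has finitely many $(-1)$-curves and $\Aut^*(X)$ is finite.
\end{enumerate}
\end{introthm}

We obtain no criterion for $\kappa(-K_X)=-\infty$.

Section~1 fixes the notation and states the results we quote. In Section~2 we attach to each accumulation ray of $(-2)$-curves a blow-down of $X$, which is of one of two kinds. Sections~3 and~4 construct $(-1)$-curves on blow-downs of each kind; the second kind, where the ray is irrational, takes most of the work. The two theorems are proved in Sections~5 and~6. Section~7 gives the examples with constant anti-plurigenera.

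\section{Basic setup}

All surfaces are smooth, projective, rational and defined over $\cc$, so that linear and numerical equivalence agree. Curves are integral, and a curve is \emph{negative} if its self-intersection is. We rely on the following results.

\begin{theorem}\label{known}
Let $X$ be a rational surface.
\begin{enumerate}
\item $R(X)$ is finitely generated if and only if $\Eff(X)$ is rational polyhedral and every nef divisor is semiample \cite[Prop.~2.9]{hk}, \cite[Cor.~2.6]{ahl}.
\item If $\kappa(-K_X)\geq0$, then $\Eff(X)$ is rational polyhedral if and only if $X$ has finitely many $(-1)$-curves and $(-2)$-curves \cite[Cor.~2.2]{al}.
\item Every nef divisor is semiample if $\kappa(-K_X)\geq1$ \cite[Thm.~3.4]{al}, and also if $\kappa(-K_X)\geq0$ and $h^0(-K_X)=0$ \cite[Thm.~4.1]{lt}.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{fractional anticanonical divisor} on $X$ is an effective $\qq$-divisor $N\equiv-K_X$ with at least one coefficient that is not an integer.
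\end{definition}

\begin{lemma}\label{frac}
The anti-plurigenera of $X$ are not all equal if and only if $X$ has a fractional anticanonical divisor. This happens exactly when $\kappa(-K_X)\geq1$, or $\kappa(-K_X)=0$ and $h^0(-K_X)=0$.
\end{lemma}
\begin{proof}
The case $\kappa(-K_X)=-\infty$ is clear. If $\kappa(-K_X)\geq1$, the anti-plurigenera are unbounded, and a suitable convex combination of two distinct effective $\qq$-divisors of class $-K_X$ is fractional. If $\kappa(-K_X)=0$, there is a unique effective $N\equiv-K_X$. If $N$ is integral, all anti-plurigenera are $1$. Otherwise the first is $0$ and some other is $1$.
\end{proof}

Let $N\equiv-K_X$ be a $\qq$-divisor. Its \emph{crepant transform} under the blow-up $\pi$ of a point $p$ is $\pi^*N-E$, where $E$ is the exceptional curve. It is again of anticanonical class, it contains $E$ with coefficient $\mult_pN-1$, and it is integral if and only if $N$ is. For any birational morphism $\pi:X\to Y$, the divisor $N$ is the crepant transform of $\pi_*N$. Therefore, if $N$ is effective,
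\begin{equation}\label{iso}
\pi\text{ is an isomorphism over every }p\in Y\text{ with }\mult_p\pi_*N<1.
\end{equation}

Let $N$ be effective. By adjunction, a negative curve not contained in $\Supp N$ is either a $(-2)$-curve disjoint from $N$ or a $(-1)$-curve $S$ with $N\cdot S=1$.

\begin{definition}
A $(-1)$-curve $S\not\subset\Supp N$ is \emph{special} if it passes through a point $p$ with $\mult_pN\geq1$.
\end{definition}

A special curve meets $\Supp N$ only at $p$, and $\mult_pN=1$. By~\eqref{iso}, a non-special $(-1)$-curve of $Y$ not contained in $\Supp\pi_*N$ lifts to a $(-1)$-curve of $X$.

The argument for the next lemma is taken from the proof of \cite[Thm.~4.1]{lt}.

\begin{lemma}\label{forest}
Let $N$ be a fractional anticanonical divisor whose support $\Delta$ has negative definite intersection matrix. Then $\Delta$ is a simple normal crossing divisor with rational components, and its dual graph is a forest.
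\end{lemma}
\begin{proof}
Let $G\leq\Delta$ be connected and reduced. If $K_X+G\sim G'\geq0$, then $G\equiv G'+N$. Negative definiteness gives $G=G'+N$, so $N$ is integral, a contradiction. Hence $p_a(G)=h^1(\Osh_G)=h^0(K_X+G)=0$ for all such $G$, which is the assertion.
\end{proof}

A \emph{ruling} is the class $F$ of the fibres of a $\pp^1$-fibration $X\to\pp^1$. A singular fibre is supported on a normal crossing tree of smooth rational negative curves, and it can be blown down to any of its components of multiplicity one. Each of its $(-1)$-curves meets at most two other components. If $\rho(X)\geq3$, every ruling has a singular fibre and a negative section.

\begin{lemma}\label{degree}
Let $v$ be a nef class with $K_X\cdot v=0$, and let $F$ be a ruling. If $C$ is a component of a fibre or a negative section, then $v\cdot C\leq\rho(X)\,v\cdot F$.
\end{lemma}
\begin{proof}
This is clear for fibre components. If $C$ is a section with $C^2=-k<0$, blow down each fibre to the component meeting $C$. Then $-K_X=2C+(k+2)F-\sum e_i$, where the $e_i$ are the $\rho(X)-2$ total exceptional divisors. Intersect with $v$ and use $v\cdot e_i\leq v\cdot F$.
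\end{proof}

\section{Nef classes orthogonal to $K_X$}

A \emph{null class} is a non-zero nef class $v\in\Pic(X)\otimes\rr$ with $v^2=K_X\cdot v=0$. It is \emph{irrational} if its ray contains no non-zero rational class. Each component of an effective $N\equiv-K_X$ is orthogonal to $v$.

By the Hodge index theorem $v^\perp/\rr v$ is negative definite. The negative curves orthogonal to $v$ give non-zero vectors of this space with pairwise non-negative products, so there are finitely many of them. If $v$ is irrational, the curves orthogonal to $v$ have negative definite intersection matrix.

We call a surface \emph{$v$-minimal} if none of its $(-1)$-curves is orthogonal to $v$. Contracting such curves as long as possible gives a \emph{$v$-minimal model} $\pi:X\to Y$. The class $v$ is the pull-back of a null class of $Y$, which we denote by the same letter. Since $K_Y^2\leq0$, we have $\rho(Y)\geq10$.

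\begin{proposition}\label{dich}
If $Y$ is $v$-minimal, then one of the following holds:
\begin{itemize}
\item[(a)] $-K_Y$ is a positive multiple of $v$;
\item[(b)] $v$ is irrational, and $Y$ has rulings $F$ with $v\cdot F>0$ arbitrarily small.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $K_Y+tv$ is pseudoeffective for some $t>0$. It is orthogonal to $v$, hence so is each component of the negative part of its Zariski decomposition. A curve $C$ with $(K_Y+tv)\cdot C<0$ is such a component, so it would be a $(-1)$-curve orthogonal to $v$. Thus $K_Y+tv$ is nef. By the Hodge index theorem it is proportional to $v$. Since $K_Y$ is not nef, we get (a).

Otherwise fix $t>0$, and choose a $\qq$-divisor $A$ such that $A-tv$ is ample and $K_Y+A$ is not pseudoeffective. The $(K_Y+A)$-minimal model program contracts $(-1)$-curves and ends with $\pp^2$ or a $\pp^1$-bundle. The pull-back $L$ of a line or of a fibre is nef and satisfies $(K_Y+A)\cdot L<0$, so $v\cdot L<3/t$. In the case of $\pp^2$, the lines through a blown-up point give a ruling $F$ with $v\cdot F\leq v\cdot L$. In both cases there is a ruling with $v\cdot F<3/t$. Moreover $v\cdot F>0$, because $K_Y\cdot F\neq0$ shows that $F$ is not proportional to $v$. Letting $t$ grow gives (b).
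\end{proof}

\begin{lemma}\label{accum}
Assume $\kappa(-K_X)\geq0$, and let $R_n$ be distinct $(-2)$-curves whose rays converge to the ray of $v$. Then $v$ is a null class. If a $v$-minimal model $\pi:X\to Y$ is of kind {\rm(a)}, then $Y$ has infinitely many $(-1)$-curves.
\end{lemma}
\begin{proof}
The degrees of the $R_n$ tend to infinity, and any given curve meets all but at most one of them non-negatively. So $v$ is null.

Suppose that $Y$ is of kind (a) and has finitely many $(-1)$-curves. Its other negative curves are $(-2)$-curves orthogonal to $v$, so they are finite in number too. By Theorem~\ref{known}(ii), $\Nef(Y)$ is generated by $-K_Y$ and finitely many classes $L_j$ with $-K_Y\cdot L_j>0$.

Choose an effective $N\equiv-K_X$. For large $n$ the image $C_n=\pi(R_n)$ is a nef curve not contained in $\Supp\pi_*N$. Put $d_n=-K_Y\cdot C_n$ and write
\[
R_n=\pi^*C_n-\sum_{i=1}^r m_{ni}e_i,\qquad C_n=-\alpha_nK_Y+\sum_j\beta_{nj}L_j,
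\]
where the $e_i$ are the total exceptional divisors and $\alpha_n,\beta_{nj}\geq0$. By~\eqref{iso} we have $0\leq m_{ni}\leq\pi_*N\cdot C_n=d_n$. Hence
\[
2\alpha_nd_n\leq C_n^2\leq rd_n^2-2.
\]
So $d_n>0$ and $\alpha_n=O(d_n)$. Clearly also $\beta_{nj}=O(d_n)$. The classes $R_n/d_n$ are therefore bounded, and their product with $v$ is a positive constant. But any limit of them is a multiple of $v$, which contradicts $v^2=0$.
\end{proof}

\section{Rational surfaces with $-K_Y$ nef}

Here we treat the $v$-minimal models of kind (a). Their $(-1)$-curves are not orthogonal to $v$, so none of them is a component of an effective $N\equiv-K_Y$.

\begin{proposition}\label{halphen}
Let $Y$ have $-K_Y$ nef and $K_Y^2=0$, and let $N$ be a fractional anticanonical divisor. If $Y$ has infinitely many $(-1)$-curves, then infinitely many of them are not special.
\end{proposition}
\begin{proof}
Write $K=K_Y$. Riemann--Roch gives a member of $|-K|$, which differs from $N$. So $\kappa(-K)=1$ and $Y$ is a Halphen surface (see \cite[\S2]{cd}): for some $m\geq1$ the system $|-mK|$ is a relatively minimal elliptic pencil, and if $m\geq2$ its only multiple fibre is $m$ times the member of $|-K|$. The $(-2)$-curves are the components of the reducible fibres.

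By Zariski's lemma $N$ is a combination of whole fibres. We may assume that there is a special curve $S_0$. As $S_0$ meets every fibre, $N=\frac1m\Phi$ for a single fibre $\Phi$. Since $N$ is fractional, $m\geq2$ and $\Phi$ is not multiple. Every special curve passes through a point of multiplicity $m$ of $\Phi$.

\smallskip
\noindent\emph{Step 1: translations.} Call $e\in\Pic(Y)$ \emph{exceptional} if $e^2=K\cdot e=-1$. Each class $y$ with $K\cdot y=-1$ is congruent modulo $\zz K$ to exactly one exceptional class. Exceptional classes are effective by Riemann--Roch.

We recall why an exceptional class $e$ which is non-negative on all $(-2)$-curves is the class of a $(-1)$-curve (compare~\cite{lh}). Write $e=C+V$, with $C$ a curve such that $K\cdot C=-1$ and with $V\geq0$ contained in fibres. Then $-1=C^2+C\cdot V+e\cdot V$ forces $C^2=-1$ and $C\cdot V=e\cdot V=0$. So $V^2=0$, which makes $V$ a multiple of $K$, and $C\cdot V=0$ gives $V=0$.

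The lattice $\Lambda=K^\perp/\zz K$ is even, unimodular and negative definite of rank $8$. For each $(-1)$-curve $S$ and each $(-2)$-curve $R$ we have $0\leq S\cdot R\leq m$. As there are infinitely many $(-1)$-curves, the $(-2)$-curves span a sublattice of $\Lambda$ of rank at most $7$. Choose $x\in K^\perp\setminus\zz K$ orthogonal to all of them. The Eichler transformation
\[
\tau(y)=y-(y\cdot K)x+\bigl(y\cdot x-\tfrac12(y\cdot K)x^2\bigr)K
\]
is an isometry fixing $K$ and all $(-2)$-curves. It therefore permutes the $(-1)$-curves. Its orbits on them are infinite, because $\tau^j(S)$ is congruent to $S+jx$ modulo $\zz K$.

\smallskip
\noindent\emph{Step 2: $\Phi$ is irreducible.} All special curves pass through the only singular point of $\Phi$. It suffices to find two disjoint $(-1)$-curves $S,S'$, since then for each $j$ one of $\tau^j(S),\tau^j(S')$ is not special. If there were no such pair, a ruling of $Y$ would have a single singular fibre, with nine components and only one $(-1)$-curve. The other eight components would be $(-2)$-curves spanning a sublattice of $\Lambda$ of rank $8$, which is impossible.

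\smallskip
\noindent\emph{Step 3: $\Phi$ is reducible.} Let $\Theta_0,\dots,\Theta_k$ be its components, with $\Theta_0$ of multiplicity one. Then $\Theta_1,\dots,\Theta_k$ span an irreducible root lattice $Q\subset\Lambda$ of rank $k\leq7$.

Suppose that $e$ is an exceptional class with all $e\cdot\Theta_i\geq0$. If $e$ is negative on a $(-2)$-curve of another fibre, reflect it in that curve. This preserves the numbers $e\cdot\Theta_i$ and lowers the degree, so after finitely many steps we reach a $(-1)$-curve. Applying $\tau$, we get infinitely many $(-1)$-curves with the same numbers $e\cdot\Theta_i$. It remains to choose $e$ so that these curves cannot be special.

If $Q$ is primitive, then $\Lambda\to Q^*$ is onto. Adding a suitable element of $K^\perp$ to $S_0$, we obtain an exceptional class with $e\cdot\Theta_i=0$ for $i\geq1$ and $e\cdot\Theta_0=m$. The resulting curves meet $\Phi$ only at smooth points.

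The only irreducible root lattice of rank at most $7$ with a proper even overlattice is $A_7$, of index two in $E_7$. So if $Q$ is not primitive, then $\Phi$ is a cycle of eight curves and $m=2$. Number them cyclically so that $S_0$ passes through $\Theta_0\cap\Theta_1$. The image of $\Lambda$ in $Q^*$ is the subgroup of index two containing $Q$. The dual basis vector $\Theta_i^*$ maps to $i$ in $Q^*/Q=\zz/8$, so this subgroup contains $\Theta_3^*-\Theta_1^*$. We can thus take $e\cdot\Theta_0=e\cdot\Theta_3=1$, with all other numbers zero. The resulting curves meet $\Phi$ at two distinct points.
\end{proof}

\section{Rulings of small degree}

We turn to the $v$-minimal models of kind (b). Throughout this section $N$ is a fractional anticanonical divisor and $\Delta=\Supp N$. The word \emph{coefficient} refers to $N$, and the \emph{multiplicity} of a vertical curve is its multiplicity in the fibre.

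\begin{lemma}\label{tails}
Let $\Phi$ be a singular fibre of a ruling. Assume that $\Phi$ contains a component of $\Delta$, and that its $(-1)$-curves not contained in $\Delta$ are special. Then $\Phi\cap\Delta$ is a connected union of components of $\Phi$. The other components form disjoint chains, called \emph{tails}. Each tail consists of a $(-1)$-curve meeting $\Delta$, followed by a possibly empty chain of $(-2)$-curves.
\end{lemma}
\begin{proof}
Let $T$ be a connected component of the union of the curves of $\Phi$ not contained in $\Delta$. It meets a curve $C\subset\Phi\cap\Delta$, so it contains a $(-1)$-curve $S$. It contains no second one, since a chain $(-1,-2,\dots,-2,-1)$ has square zero and would be all of $\Phi$. Hence $T$ meets $\Delta$ in a single point, which lies on $S\cap C$. This gives the first assertion. Besides $C$, the curve $S$ meets at most one component of $\Phi$. After contracting $S$, that component becomes a $(-1)$-curve meeting $C$. Repeating the argument shows that $T$ is a chain.
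\end{proof}

The next proposition produces a $(-1)$-curve meeting $\Delta$ at two points.

\begin{proposition}\label{section}
Let $W$ be a surface with a fractional anticanonical divisor $N$, an irrational null class $v$ and a ruling $F$. Assume that the horizontal part of $N$ is $2D$, with $D$ a section, and that all vertical $(-1)$-curves not contained in $\Delta$ are special. Then some section is a $(-1)$-curve which meets, in two different fibres, components with coefficients in the open interval $(0,1)$.
\end{proposition}
\begin{proof}
Since $v$ is irrational, $\Delta$ is negative definite and contains no whole fibre. Let $\Phi_t$ be the singular fibres. The component of $\Phi_t$ meeting $D$ will be called its \emph{root}. It belongs to $\Delta$, since otherwise its product with $N$ would be at least $2$. Let $a_t$ be its coefficient and put $n=-D^2$. Blowing down each fibre to its root gives a morphism $W\to\ff_n$, and pushing $N$ forward we find
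\begin{equation}\label{sum}
\sum_ta_t=n+2.
\end{equation}
A component $\Theta$ of $\Phi_t$, with multiplicity $m_\Theta$ and coefficient $a_\Theta$, satisfies
\begin{equation}\label{cong}
a_\Theta-m_\Theta a_t\in\zz.
\end{equation}
Lemma~\ref{tails} applies to each $\Phi_t$. A tail does not meet $D$, so it is attached to a component of coefficient $1$.

\smallskip
\noindent\emph{Step 1: a metric on the dual tree of $\Phi_t$.} The functions used here are variants of the skewness and thinness of Favre and Jonsson~\cite{fj}. Give the edge joining $\Theta$ and $\Theta'$ the length $1/(m_\Theta m_{\Theta'})$. Let $r(\Theta)$ be the distance of $\Theta$ from the root, and put
\[
A(\Theta)=\frac{1-a_\Theta}{m_\Theta}.
\]
We follow these data along the blow-ups of $W\to\ff_n$.

Blowing up a point which lies on a single component $\Theta$, of multiplicity $m$, creates a vertex of multiplicity $m$ and coefficient $a_\Theta-1$. The new edge has length $1/m^2$, and $A$ increases along it with slope $m$. When a node is blown up, both $m_\Theta$ and $1-a_\Theta$ add up. This subdivides an edge and preserves its total length and the slope of $A$.

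The tree is thus a union of subdivided edges, which we call \emph{segments}. A segment starting at a vertex of multiplicity $m$ has slope $m$ and length $1/m^2$. Its far end has multiplicity $m$, and the multiplicities of its inner vertices are proper multiples of $m$. In particular slopes do not decrease along a path leaving the root. A tail, together with the component to which it is attached, is a segment.

Let $Z_\Theta$ be the $\qq$-divisor supported on the non-root components of $\Phi_t$ whose product with such a component $\Theta'$ is $-1/m_\Theta$ if $\Theta'=\Theta$, and $0$ otherwise. Its coefficient at $\Theta'$ is $m_{\Theta'}$ times the length of the common part of the paths from the root to $\Theta$ and to $\Theta'$. This is checked directly from $\Phi_t\cdot\Theta'=0$. Hence $Z_\Theta^2=-r(\Theta)$.

\smallskip
\noindent\emph{Step 2: the inequality given by $v$.} Normalize $v\cdot F=1$ and put $\lambda_\Theta=m_\Theta\,v\cdot\Theta$. These numbers are non-negative, vanish outside the tails, and have sum $1$ on each fibre. Since $v\cdot D=0$,
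\[
v=D+nF-\sum_t\sum_{\Theta\subset\Phi_t}\lambda_\Theta Z_\Theta.
\]
As $v$ is irrational, some fibre has two non-zero $\lambda_\Theta$. The equation $v^2=0$ and the strict convexity of $Z\mapsto-Z^2$ then give $n<\sum_t\sum_\Theta\lambda_\Theta r(\Theta)$. By~\eqref{sum} we can choose a tail component $T_t$ in each $\Phi_t$ so that
\begin{equation}\label{delta}
\sum_t\delta_t<2,\qquad\text{where }\delta_t=a_t-r(T_t).
\end{equation}

Let $C_t$ be the component to which this tail is attached, and let $\mu_t$ be its multiplicity. Let $I_t\geq0$ be the sum of $(\text{slope}-1)\cdot\text{length}$ over the edges from the root to $C_t$. Along this path $A$ goes from $1-a_t$ to $0$, so $a_t-r(C_t)=1+I_t$. Therefore
\begin{equation}\label{lower}
\delta_t\geq1+I_t-\frac1{\mu_t^2}.
\end{equation}
Thus $\delta_t\geq0$ for all $t$, and $\delta_t\geq3/4$ if $\mu_t\geq2$. By~\eqref{delta}, at most two fibres have $\mu_t\geq2$.

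By~\eqref{cong} the denominator of $a_t$ divides $\mu_t$. Since $N$ is fractional, \eqref{sum} and~\eqref{cong} show that at least two $a_t$ are not integers. So exactly two are not, say $a_0$ and $a_\infty$. They have the same denominator $q\geq2$, and $\mu_0,\mu_\infty\geq q$. Every other singular fibre has $\mu_t=1$, so the end of the chosen tail is a component $\Theta_t$ of multiplicity one and coefficient $0$.

\smallskip
\noindent\emph{Step 3: each of $\Phi_0,\Phi_\infty$ has a component of multiplicity one and coefficient less than $1$.} Suppose this fails for $\Phi_0$. By~\eqref{cong}, $A\leq-1/q$ at all its vertices of multiplicity one, hence on all its segments of slope one. Since $A(C_0)=0$, the path from the root to $C_0$ enters a segment of slope $m\geq2$. Take the first such segment, and let $\Theta$ be its starting vertex.

The vertex $\Theta$ has multiplicity $m$, and it is an inner vertex of a segment of slope one. Let $\Theta'$ be the far end of the latter. The number $A(\Theta')-A(\Theta)$ is positive, and it lies in $\frac1m\zz$ by~\eqref{cong}. So $A(\Theta)\leq-\frac1q-\frac1m$. All slopes between $\Theta$ and $C_0$ are at least $m$, whence
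\[
I_0\geq\Bigl(1-\frac1m\Bigr)\Bigl(\frac1q+\frac1m\Bigr)
=\frac1q+\frac1m\Bigl(1-\frac1q-\frac1m\Bigr)\geq\frac1q.
\]
Now~\eqref{lower} gives $\delta_0+\delta_\infty\geq2+1/q-2/q^2\geq2$, contradicting~\eqref{delta}.

\smallskip
\noindent\emph{Step 4: the section.} Let $\Theta_0,\Theta_\infty$ be the components given by Step~3, and for each $t$ let $c_t$ be the coefficient of $\Theta_t$. We have $c_0,c_\infty\in(0,1)$, and their sum is an integer by~\eqref{sum} and~\eqref{cong}. So $\sum c_t=1$. The path from the root to $\Theta_t$ has slope one, so $r(\Theta_t)=a_t-c_t$. Consider
\[
e=D+nF-\sum_tZ_{\Theta_t}.
\]
This class is integral, because the non-root components span a unimodular lattice. It has product $1$ with each $\Theta_t$, and product $0$ with $D$ and with the other components of the singular fibres. Hence
\[
K_W\cdot e=-\sum_tc_t=-1,\qquad e^2=n-\sum_t(a_t-c_t)=-1.
\]
Since $e\cdot F=1$, Riemann--Roch gives $e=\sigma+V$, with $\sigma$ a section and $V\geq0$ vertical. From $e\cdot V\geq0$ we get $\sigma^2\leq e\cdot\sigma\leq-1$. In particular $\sigma\neq D$, so $\sigma$ is a negative curve not contained in $\Delta$. By~\eqref{cong}, the components of $\Phi_0$ and $\Phi_\infty$ that it meets have non-integral, hence positive, coefficients. So $\sigma$ is a $(-1)$-curve, and $N\cdot\sigma=1$ shows that both coefficients are less than $1$.
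\end{proof}

We shall use the theorem of Abhyankar--Moh~\cite{am} and Suzuki~\cite{su}: a closed curve of $\cc^2$ isomorphic to the affine line is given by $x=0$ in suitable polynomial coordinates $x,y$. Any other such curve disjoint from it is then of the form $x={\rm const}$, since $x$ is a unit on it.

\begin{proposition}\label{irrational}
Let $Y$ be $v$-minimal of kind {\rm(b)}, with a fractional anticanonical divisor $N$. For every $\varepsilon>0$ there is a non-special $(-1)$-curve $S$ with $0<v\cdot S<\varepsilon$.
\end{proposition}
\begin{proof}
All $(-1)$-curves have $v\cdot S>0$, so none is contained in $\Delta$. Suppose that those with $v\cdot S<\varepsilon$ are all special. By Lemma~\ref{forest}, $\Delta$ is a normal crossing forest of smooth rational curves. Call a ruling $F$ \emph{small} if $\rho(Y)\,v\cdot F<\varepsilon$. By Lemma~\ref{degree}, a small ruling has the following property.
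\begin{itemize}
\item[$(*)$] A negative section or a component of a singular fibre, if not contained in $\Delta$, meets $\Delta$ in at most one point. There its local intersection with $N$ is $1$. The point is either a node of $\Delta$ whose two coefficients add up to $1$, or a smooth point of $\Delta$ on a component of coefficient $1$.
\end{itemize}
Call a fibre \emph{occupied} if it contains a component of $\Delta$; such a fibre is singular. Lemma~\ref{tails} and the absence of cycles in $\Delta$ give a second property of small rulings.
\begin{itemize}
\item[$(**)$] A horizontal component of $\Delta$ meets an occupied fibre in exactly one point. If there is an occupied fibre, the horizontal components are pairwise disjoint. If there are two occupied fibres, there is only one horizontal component.
\end{itemize}

\smallskip
\noindent\emph{Step 1: for a small ruling, the horizontal part of $N$ is not integral.} Suppose it is. Push $N$ forward to a $\pp^1$-bundle, and let $a_t$ be the coefficients of the fibres there. Their sum is an integer, and they are not all integers, so at least two are not. In the corresponding two fibres of $Y$, every component of multiplicity one has a non-integral coefficient, and so lies in $\Delta$.

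By $(**)$ and $N\cdot F=2$, the horizontal part of $N$ is either a bisection or twice a section. In the first case any negative section lies outside $\Delta$ and meets it in both fibres. In the second case Proposition~\ref{section} provides a negative section with the same property. Both contradict $(*)$.

\smallskip
\noindent\emph{Step 2: a small ruling is of one of the following types.}
\begin{itemize}
\item[(I)] There is one singular fibre $\Phi$. It contains all nodes of $\Delta$, and each horizontal component of $\Delta$ meets it in one point.
\item[(II)] There are two singular fibres, both occupied. The horizontal part of $N$ is $\frac2kH$, where $H\to\pp^1$ has degree $k\geq3$ and is totally ramified at these two fibres.
\end{itemize}

An unoccupied singular fibre meets $\Delta$ only at points as in $(*)$, and every horizontal component passes through one of them. By Step~1 one of these points is a node, where two horizontal components meet.

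Suppose there is an occupied fibre. By $(**)$ and the last observation, every singular fibre is occupied. If there is only one, we have type (I). If there are more, then $(**)$, Step~1 and the Hurwitz formula give type (II).

Suppose now that no fibre is occupied. Let $h$ be the number of components of $\Delta$, and $s\geq1$ the number of singular fibres. A singular fibre consists of $(-2)$-curves disjoint from $\Delta$ and of at most two $(-1)$-curves, since $K_Y\cdot F=-2$. Choose one $(-1)$-curve in each singular fibre. A combination of components of $\Delta$ orthogonal to these curves and to $F$ is orthogonal to all vertical curves. It is then a multiple of $F$, and it vanishes because $\Delta$ is negative definite. So $h\leq s+1$.

On the other hand the forest $\Delta$ has at most $h-1$ nodes, and each singular fibre contains one. Hence $h=s+1$, the divisor $\Delta$ is connected, and its nodes correspond bijectively to the singular fibres. By $(*)$ all coefficients are less than $1$, so a singular fibre meets $\Delta$ only at its node. All components pass through this node. Thus $h=2$ and $s=1$, and we have type (I).

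\smallskip
\noindent\emph{Step 3: type {\rm(II)} does not occur.} No section passes through the point where $H$ meets a singular fibre. Otherwise the fibre would be smooth there, and $H$ would be tangent to a component of $\Delta$. By $(*)$, a negative section $\sigma$ is therefore disjoint from $H$.

The complement of $\sigma$ and of the two singular fibres is $\cc^*\times\cc$, with coordinates $x,y$. In it $H$ has an injective parametrization $x=u^k$, $y=f(u)$, with $f\in\cc[u,u^{-1}]$. For a primitive $k$-th root of unity $\zeta$, the function $f(u)-f(\zeta u)$ has no zero on $\cc^*$, so it is a monomial. After subtracting from $y$ a Laurent polynomial in $x$, we have $f(u)=cu^j$ with $c\neq0$. Injectivity gives $\gcd(j,k)=1$.

The section $\sigma'$ defined by $y=0$ is disjoint from $H$. It is negative: otherwise $h^0(\sigma')\geq2$, and a member of $|\sigma'|$ through a point of $H$ would contain $H$, although $H\cdot F>\sigma'\cdot F$.

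Transform $N$ crepantly to the compactification $\pp^1\times\pp^1$ given by $x,y$. It becomes $\frac2kH$ plus a combination of fibres. Its local intersection numbers with $\sigma$ and $\sigma'$ over $x=0$ differ by $2|j|/k$, which is not an integer. A blow-up changes each of these numbers by an integer. So on $Y$ one of $\sigma,\sigma'$ has a non-integral local intersection with $N$, contradicting $(*)$.

\smallskip
\noindent\emph{Step 4: a pencil of affine lines.} Let $F$ be a small ruling, necessarily of type (I). If $\Delta$ contains a section, let $\sigma$ be one. Otherwise let $\sigma$ be any negative section; in this case no horizontal component has coefficient $1$, by Step~1. In both cases $\sigma$ meets no other component of $\Delta$ outside $\Phi$.

Put $B=\Phi\cup\sigma$, so that $Y\setminus B\cong\cc^2$. The horizontal components $H_1,H_2,\dots$ of $\Delta$ other than $\sigma$ cut disjoint affine lines on $\cc^2$. There is at least one of them, by Step~1. Choose coordinates in which $H_1$ is $x=0$ and the other $H_i$ are level curves of $x$. Let $G$ be the polar divisor of $x$ on $Y$.

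The components $B_i$ of $B$ are negative curves and form a basis of $\Pic(Y)$. The numbers $B_i\cdot B_j$ and $H_1\cdot B_i$ are bounded in terms of $(Y,N)$: indeed the self-intersections of negative curves are bounded, $N\cdot F=2$, and $H_1\cdot\sigma\leq1$. So the integers $n_i$ in ${\rm div}(x)=H_1+\sum n_iB_i$ are bounded. By Lemma~\ref{degree} there is a constant $c$, independent of $F$, such that
\[
G^2\leq c,\qquad v\cdot G\leq c\,v\cdot F.
\]
We now choose $F$ with $v\cdot F$ so small that
\begin{equation}\label{tiny}
(\rho(Y)+G^2)\,v\cdot G<\varepsilon.
\end{equation}

Let $\psi:W\to Y$ be the minimal resolution of the base points of $x:Y\dashrightarrow\pp^1$. It consists of at most $G^2$ blow-ups. On $W$ the function $x$ defines a ruling $F'$ with $v\cdot F'=v\cdot G$. A general fibre has just one point outside $\cc^2$. So $W\setminus\cc^2$ has a single horizontal component $D$, and $D$ is a section. The crepant transform $N_W$ of $N$ thus has horizontal part $2D$.

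If $\psi$ is an isomorphism, then $F'$ is small, which contradicts Step~1. So $\psi$ is not an isomorphism. As a general member of the pencil has one place at infinity, $\psi$ blows up a point $p\in Y$ and then, each time, a point of the last exceptional curve. The final exceptional curve is $D$.

\smallskip
\noindent\emph{Step 5: conclusion.} Over a normal crossing point where all coefficients are at most $1$, every exceptional curve has coefficient at most $1$. Since $D$ has coefficient $2$, we see inductively that each centre of $\psi$ lies on a component of coefficient greater than $1$, and that each exceptional curve has positive coefficient. Thus $N_W$ is effective, and its support $\Delta_W$ is the total transform of $\Delta$. Moreover $\mult_pN>1$, so every negative curve through $p$ is contained in $\Delta$.

The root of a singular fibre of $F'$, that is, its component meeting $D$, lies in $\Delta_W$. As $D$ meets at most two other components of $\Delta_W$, there are at most two singular fibres. The fibres $\Phi_0$ and $\Phi_\infty$ over $x=0$ and $x=\infty$ contain negative curves, so they are exactly the singular fibres. Their components outside $\Delta_W$ are components of $B$ which avoid $p$. By $(*)$, the $(-1)$-curves among them are special. Proposition~\ref{section} now gives a section $S$ of $F'$ which is a $(-1)$-curve and meets components $\Theta_0\subset\Phi_0$ and $\Theta_\infty\subset\Phi_\infty$ with coefficients in $(0,1)$. It meets no other component of $\Delta_W$.

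We claim that $\psi$ contracts neither $\Theta_0$ nor $\Theta_\infty$. Let $t\in\{0,\infty\}$. No component of $\Phi_t$ lies beyond $\Theta_t$, as seen from the root. Indeed $\Theta_t$ has multiplicity one, so it is not an inner vertex of a segment, and a segment starting at $\Theta_t$ would end with a negative coefficient. The chain from the root to $\Theta_t$ lies in $\Delta_W$ by Lemma~\ref{tails}, whereas $\Phi_t$ does not. So this chain contains, before $\Theta_t$, a component with at least three neighbours in the tree $\Sigma=D\cup\Phi_0\cup\Phi_\infty$. Let $P_t$ be the first such component.

Undo the blow-ups of $\psi$ one at a time, starting with $D$. Each contracted curve meets at most two other components of the current image of $\Sigma$, because all components through a centre of $\psi$ belong to the total transform of $\Delta$. The next curve to be contracted is one of these neighbours. A contraction strictly between $P_0$ and $P_\infty$ leaves each $P_t$ with at least three neighbours. By induction, all the contracted curves lie strictly between $P_0$ and $P_\infty$. This proves the claim.

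Thus $S$ is disjoint from the exceptional locus, and $\psi(S)$ is a $(-1)$-curve of $Y$ meeting $\Delta$ at two points. It is not special, but $v\cdot\psi(S)<\varepsilon$ by Lemma~\ref{degree} and~\eqref{tiny}. This is the desired contradiction.
\end{proof}

\section{Cox rings of rational surfaces with non-constant anti-plurigenera}

\begin{theorem}\label{limit}
Let $X$ be a rational surface whose anti-plurigenera are not all equal. Every accumulation ray of $(-2)$-curves of $X$ is an accumulation ray of $(-1)$-curves.
\end{theorem}
\begin{proof}
Let $v$ span such a ray; it is a null class by Lemma~\ref{accum}. Let $\pi:X\to Y$ be a $v$-minimal model. By Lemma~\ref{frac} there is a fractional anticanonical divisor $N$ on $X$, and $\pi_*N$ is one on $Y$.

The surface $Y$ has infinitely many non-special $(-1)$-curves $S$ with $v\cdot S$ positive and bounded. In case (a) of Proposition~\ref{dich} this follows from Lemma~\ref{accum} and Proposition~\ref{halphen}. In case (b) it follows from Proposition~\ref{irrational}. By~\eqref{iso} these curves lift to $(-1)$-curves of $X$. Any accumulation ray of the lifts is nef and orthogonal to $v$, so it is the ray of $v$.
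\end{proof}

\begin{theorem}\label{main}
Let $X$ be a rational surface whose anti-plurigenera are not all equal. The following conditions are equivalent:
\begin{enumerate}
\item $\Eff(X)$ is a rational polyhedral cone;
\item $R(X)$ is a finitely generated algebra;
\item the number of $(-1)$-curves of $X$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) follows from Lemma~\ref{frac} and parts (i) and (iii) of Theorem~\ref{known}. Condition (i) implies (iii), since distinct negative curves span distinct extremal rays. If (iii) holds, Theorem~\ref{limit} shows that $X$ has finitely many $(-2)$-curves, and (i) follows from Theorem~\ref{known}(ii).
\end{proof}

\begin{corollary}
The three conditions of Theorem~\ref{main} are equivalent in each of the following cases:
\begin{enumerate}
\item $X$ is a Coble surface, that is, a rational surface with $|-K_X|=\emptyset$ and $|-2K_X|\neq\emptyset$;
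\item $X$ is rational, and there is an effective $\qq$-divisor $N\equiv-K_X$ such that $(X,N)$ is klt.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) the first two anti-plurigenera differ. In (ii) the divisor $N$ is non-zero with coefficients less than $1$, so it is fractional.
\end{proof}

Both finite and infinite generation occur among Coble surfaces; see \cite[\S6]{lt}.

\section{The effective cone of rational surfaces with $\kappa(-K_X)\geq0$}

The surfaces with $\kappa(-K_X)\geq0$ not covered by Theorem~\ref{main} have an effective anticanonical divisor. For them we use an infinitesimal Torelli argument. For anticanonical cycles, Torelli theorems are due to Looijenga~\cite{lo} and to Gross, Hacking and Keel~\cite{ghk}; here the divisor is arbitrary.

\begin{lemma}\label{torelli}
Let $D\in|-K_X|$. Let $\mathcal X$ be a first order deformation of $X$ which contains the trivial deformation $\mathcal D$ of $D$. Assume that each element of a basis of $\Pic(X)$ extends to a line bundle on $\mathcal X$ whose restriction to $\mathcal D$ is pulled back from $D$. Then $\mathcal X$ is trivial.
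\end{lemma}
\begin{proof}
Let $I\cong\Osh_X(K_X)$ be the ideal of $D$. Since $X$ is smooth, we can trivialize $\mathcal X$ on an affine cover compatibly with the embedding of $\mathcal D$. The gluing derivations $\theta_{\alpha\beta}$ then take values in $I$. They define $\xi\in H^1(T_X\otimes I)$, which maps to the Kodaira--Spencer class.

Let $L$ belong to the given basis. By hypothesis, its extension has transition functions $g_{\alpha\beta}(1+\epsilon h_{\alpha\beta})$ with $h_{\alpha\beta}\in I$. The cocycle condition reads
\[
\theta_{\alpha\beta}(g_{\beta\gamma})/g_{\beta\gamma}=h_{\alpha\gamma}-h_{\alpha\beta}-h_{\beta\gamma}.
\]
So $\xi\cup c_1(L)=0$ in $H^2(I)$. The classes $c_1(L)$ span $H^1(\Omega^1_X)$, which is Serre dual to $H^1(T_X\otimes I)$. Hence $\xi=0$.
\end{proof}

\begin{proposition}\label{orbits}
If $|-K_X|\neq\emptyset$ and $X$ has finitely many $(-1)$-curves, then $\Aut(X)$ has finitely many orbits on the rulings of $X$.
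\end{proposition}
\begin{proof}
Fix $D\in|-K_X|$, and suppose that $F_1,F_2,\dots$ are rulings in distinct orbits. Then $\rho(X)\geq3$. All but finitely many negative curves are $(-2)$-curves disjoint from $D$. So the negative curves have only finitely many self-intersections and restrictions to $D$.

For each $n$ choose a negative section $\sigma$ of $F_n$, and blow down the fibres to the components meeting $\sigma$. This presents $X$ as a sequence of $r=\rho(X)-2$ blow-ups of some $\ff_k$, and gives a basis $\sigma,F_n,e_1,\dots,e_r$ of $\Pic(X)$. Each member of the basis is a sum of a bounded number of negative curves. Passing to a subsequence, we may assume that $k$ and the restriction of the basis to $\Pic(D)$ do not depend on $n$.

The sequences of $r$ blow-ups of $\ff_k$ form a smooth projective family of finite type, on which a fixed combination of the basis is relatively ample. The embeddings of $D$ in its fibres, with a fixed Hilbert polynomial for the graph, are parametrized by a scheme of finite type. Each $n$ defines a point $b_n$ of this scheme. Pass to a subsequence whose Zariski closure $B$ is minimal. Then $B$ is irreducible, and each proper closed subset of $B$ contains $b_n$ for only finitely many $n$. So we are free to replace $B$ by a dense open subset.

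Let $\mathcal X\to B$ be the family, with its subscheme $D\times B$. After shrinking, $B$ is smooth, $h^1(T_{\mathcal X_b})$ is constant, and $D$ is an anticanonical divisor of each fibre. By generic base change, a line bundle on $D\times B$ which is trivial on a dense set of fibres is trivial over a dense open subset of $B$. So we may also assume that the basis restricts on $D\times B$ to bundles pulled back from $D$.

By Lemma~\ref{torelli} the Kodaira--Spencer map vanishes identically. Together with the constancy of $h^1(T_{\mathcal X_b})$, this implies that the family is analytically locally trivial \cite[Thm.~4.6]{ko}. As $B$ is connected, any two fibres are isomorphic by a map preserving the bases. Hence the remaining $F_n$ lie in one orbit, a contradiction.
\end{proof}

\begin{theorem}
Let $X$ be a rational surface with $\kappa(-K_X)\geq0$. The following conditions are equivalent:
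\begin{enumerate}
\item $\Eff(X)$ is a rational polyhedral cone;
\item $X$ has finitely many rulings;
\item $X$ has finitely many $(-1)$-curves and $\Aut^*(X)$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
All three conditions hold if $\rho(X)\leq2$, so assume $\rho(X)\geq3$.

(ii)$\Rightarrow$(i): let $Y$ be a blow-down of $X$, possibly $X$ itself, with $\rho(Y)\geq3$. It has finitely many rulings. Each of its $(-1)$-curves lies in a singular fibre of one of them, because the surface obtained by contracting the curve has a ruling. So $Y$ has finitely many $(-1)$-curves. If $X$ had infinitely many $(-2)$-curves, Lemma~\ref{accum} and Proposition~\ref{dich} would give such a $Y$ with infinitely many $(-1)$-curves or infinitely many rulings. Thus Theorem~\ref{known}(ii) applies.

(i)$\Rightarrow$(ii) and (iii): the rulings span distinct extremal rays of $\Nef(X)$, and the $(-1)$-curves span distinct extremal rays of $\Eff(X)$. The group $\Aut^*(X)$ permutes faithfully the finitely many primitive generators of $\Eff(X)$.

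(iii)$\Rightarrow$(ii): if $|-K_X|\neq\emptyset$, apply Proposition~\ref{orbits}. Otherwise Theorem~\ref{main} gives (i), and hence (ii).
\end{proof}

\section{Two examples with constant anti-plurigenera}

We finally show that the hypothesis of Theorem~\ref{main} is optimal. The first surface below is known; see \cite[Ex.~1.4.1]{ni} and \cite[\S5]{al}. The way we control the effective cone is that of Galindo and Monserrat~\cite{gm}.

\begin{proposition}
For each $c\in\{0,1\}$ there is a rational surface with all anti-plurigenera equal to $c$, whose effective cone is rational polyhedral and whose Cox ring is not finitely generated.
\end{proposition}
\begin{proof}
We blow up $\pp^2$ repeatedly over a line $L$. At each stage the components $B_i$ of the total transform of $L$ form a basis of the Picard group; let $B_i^*$ be the dual basis. If each $B_i^*$ is a non-negative combination of the $B_j$, then each $B_i^*$ is nef, and so the $B_j$ generate the effective cone.

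Blow up either a \emph{free} point, lying only on $B_i$, or a node $B_i\cap B_j$. Put $M=B_i^*$ or $M=B_i^*+B_j^*$ accordingly. The new dual basis consists of the pull-back of the old one and of $E^*=\pi^*M-E$. The coefficient of $E$ in $E^*$ is $(E^*)^2=M^2-1$. So the property above persists as long as $(E^*)^2\geq0$.

Denote the exceptional curves by $E_i$, their total transforms by $e_i$, and the class of a line by $H$. Blow up a point of $L$, then $L\cap E_1$, then $L\cap E_2$, and then six times a free point of the last exceptional curve. We get
\[
E_1^*=H-e_1,\qquad E_2^*=2H-e_1-e_2,\qquad E_i^*=3H-e_1-\dots-e_i\quad(3\leq i\leq9),
\]
all of non-negative square. The resulting surface $Y$ therefore has simplicial effective cone, and $-K_Y=E_9^*$ is nef.

After eight blow-ups we have a weak del Pezzo surface of degree one. Choose the ninth point different from the base point of its anticanonical pencil. Then $|-K_Y|$ consists of a single divisor, of Kodaira type ${\rm II}^*$. Over $\cc$ such a divisor cannot support a multiple fibre of an elliptic fibration, so $\kappa(-K_Y)=0$. Thus all anti-plurigenera of $Y$ equal $1$, and $-K_Y$ is nef but not semiample.

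Next blow up the point $L\cap E_3$ of $Y$, and then nine times a free point of the last exceptional curve. Call the result $X$. The ten new dual classes have squares $12,11,\dots,3$, so $\Eff(X)$ is again simplicial. The last of them is the nef class
\[
4H-e_1-e_2-e_3-e_{10}-\dots-e_{19},
\]
whose product with $K_X$ is $1$. Hence all anti-plurigenera of $X$ vanish. The pull-back of $-K_Y$ is nef but not semiample. By Theorem~\ref{known}(i), neither $R(Y)$ nor $R(X)$ is finitely generated.
\end{proof}

\end{document}
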